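\documentclass[prd,aps,10pt,onecolumn,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\pt}{\mathbf{p}}
\newcommand{\qt}{\mathbf{q}}
\newcommand{\xb}{\bar\xi}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\bn}{\langle\nu\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exact and stable inversion of the one-point energy correlator at small $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At leading order in the Color Glass Condensate framework, the one-point energy
correlator (OPEC) in deep inelastic scattering is determined by the dipole
amplitude. We prove the converse, for massless quarks. We diagonalize the OPEC
at every angle by a double Mellin transform, keeping the dependence of the
target momentum fraction $x$ on the parton kinematics, and obtain an explicit
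inversion formula. The inversion is stable. In any angular interval, the OPEC
and its first logarithmic derivatives in $x_B$ and $Q^2$ control the dipole
amplitude in a mean-square norm, whereas no finite number of derivatives of
$F_2$ and $F_L$ does so. We also determine the $\ln^2$ term of the back-to-back
expansion to all powers in the angle. It shows that a single virtuality fixes
the whole dipole amplitude if the $S$-matrix decays exponentially. Finally, we
prove a stability estimate for one $(x_B,Q^2,y)$ bin and a finite angular
window. No parametrization or evolution equation is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Energy correlators describe a collision through the angular pattern of the
energy it releases. They were introduced for $e^+e^-$
annihilation~\cite{Basham} and are now used throughout particle and nuclear
physics~\cite{Reviews}. The simplest of them is the one-point energy correlator
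(OPEC), which records the energy flow relative to a fixed axis. In deep
inelastic scattering (DIS), that axis is the direction of the target in the
Breit frame~\cite{Meng,Li}.

The search for gluon saturation at the Electron--Ion Collider (EIC) gives this
observable a particular use. At small Bjorken $x_B$, the Color Glass Condensate
(CGC) effective theory~\cite{CGC} expresses DIS cross sections through the
amplitude for a quark--antiquark dipole to scatter off the target. Saturation
is a statement about the shape of this amplitude and about its nonlinear
Balitsky--Kovchegov (BK) evolution~\cite{BK}. To test it, one would like to
measure the amplitude without assuming either.

Energy flow was proposed as a probe of saturation in Ref.~\cite{NEEC}. Kang,
Kao, Li and Penttala~\cite{KKLP} derived the leading-order OPEC at general
angles from the semi-inclusive cross section of Ref.~\cite{MXY}. They showed
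that fragmentation functions drop out, and found strong nuclear suppression for
a model amplitude. Pan~\cite{Pan} has since computed the energy flow at
next-to-leading order, and a charge-weighted version was studied in
Ref.~\cite{OPCC}. These works compute the observable from a given target.

The opposite direction has been studied mainly for inclusive DIS. H\"anninen,
Kykk\"anen and Schl\"uter~\cite{HKS} formulated it as a linear inverse problem,
and Ref.~\cite{Dai} gives a neural-network extraction. H\"anninen, Ilmavirta
and Kykk\"anen~\cite{HIK} proved uniqueness for compactly supported amplitudes,
with the photon wave functions replaced by truncated large-distance expansions.
They left open whether ill-posedness prevents the use of noisy data. The
recovery of azimuthal harmonics from diffractive energy flow is discussed in
Ref.~\cite{AA}. We know of no earlier uniqueness or stability result for the
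OPEC.

In this work, we show that the leading-order formula of Ref.~\cite{KKLP} can be
inverted. There are three results.
\begin{enumerate}
\item The dipole amplitude is given explicitly in terms of the OPEC by
Eq.~\eqref{eq:inverse}. The inversion loses exactly one derivative in
$\ln Q^2$, Eq.~\eqref{eq:stab}, while the inclusive problem is exponentially
ill-posed.
\item At one value of $Q^2$, an arbitrarily small range of angles near the
back-to-back direction determines the amplitude at all dipole sizes. This
follows from Eq.~\eqref{eq:C2}.
\item In one $(x_B,Q^2,y)$ bin, a finite angular window stably determines any
change of the gluon distribution inside the corresponding momentum window,
Eq.~\eqref{eq:window}.
\end{enumerate}
The assumptions for each result are stated where it is derived. All three
originate from configurations in which the measured quark takes nearly all of
the photon momentum. Iancu, Mueller, Triantafyllopoulos and Wei~\cite{IMTW}
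pointed out that such configurations are especially sensitive to saturation
when they are selected in semi-inclusive DIS. We find that their signal
survives the integration over momentum fractions that defines the OPEC.

Section~\ref{sec:theory} derives the fixed-angle impact factors and the bounds
they obey. Section~\ref{sec:results} contains the inversion and the comparison
with inclusive DIS. Section~\ref{sec:conclusion} gives our conclusions and the
limits of the analysis.

\section{Theoretical formalism}
\label{sec:theory}

\subsection{DIS one-point energy correlator}

Let $\theta$ be the Breit-frame angle between the energy flow and the target.
We use
\begin{equation}
 \tau=\frac{1+\cos\theta}{2},\qquad \kappa=\frac{\tau}{1-\tau},\qquad
 k=Q\sqrt{\kappa}.
\end{equation}
A quark emitted at this angle with a fraction $\xi=1-\xb$ of the photon
momentum has transverse momentum $p=|\pt|=\xi k$. With $\qt$ the transverse
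momentum supplied by the target, define
\begin{equation}
 \epsilon^2=\xi\xb Q^2,\qquad d=p^2+\epsilon^2,\qquad
 D=(\pt-\qt)^2+\epsilon^2,\qquad
 B=\epsilon^2\Big(\frac1d-\frac1D\Big)^2 .
\end{equation}
For photon polarization $\lambda=T,L$, the structure-function-like OPEC of
Ref.~\cite{KKLP} is
\begin{equation}
\label{eq:OPEC}
 \frac{\dd\tilde\Sigma_\lambda}{\dd\tau}
 =\frac{N_c\sum_f e_f^2}{4\pi^3}\,\frac{k^2}{\tau^2}\,E_\lambda,\qquad
 E_\lambda=S_\perp k^2\int_0^1\dd\xi\,\xi^3\int\dd^2\qt\;
 \mathcal H_\lambda\,\mathcal F_x(q),
\end{equation}
where
\begin{equation}
\label{eq:H}
 \mathcal H_T=(\xi^2+\xb^2)\Big|\frac{\pt}{d}-\frac{\pt-\qt}{D}\Big|^2
 =(\xi^2+\xb^2)\Big(\frac{q^2}{dD}-B\Big),\qquad
 \mathcal H_L=4\xi\xb\,B .
\end{equation}
The second form of $\mathcal H_T$ follows from
$2\pt\cdot(\pt-\qt)=d+D-2\epsilon^2-q^2$. Here $S_\perp$ is the target area,
and $\mathcal F_x(q)=\int\dd^2\mathbf r\,e^{-i\qt\cdot\mathbf r}S_x(r)/(2\pi)^2$
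is the Fourier transform of the dipole $S$-matrix. As in Ref.~\cite{KKLP}, the
target is evaluated at
\begin{equation}
\label{eq:x}
 x=x_B(1+\kappa\xi)=x_*(1-\tau\xb),\qquad x_*\equiv\frac{x_B}{1-\tau}.
\end{equation}
We keep this $\xi$ dependence, except where we explicitly adopt the simpler
leading-order choice $x=x_B$.

We write $E=E_T+\chi E_L$ with a constant $\chi\in[0,1]$. The values $\chi=0$
and $\chi=1$ give $\tilde\Sigma_T$ and $\tilde\Sigma_2$. The value
$\chi=2(1-y)/[1+(1-y)^2]$ gives the reduced OPEC at fixed inelasticity $y$. The
unknown, in momentum and coordinate space, is
\begin{equation}
\label{eq:GN}
 G(x,q)=\pi S_\perp q^2\mathcal F_x(q),\qquad
 \N(x,r)=S_\perp[1-S_x(r)]=\int\dd\ln q^2\,[1-J_0(qr)]\,G(x,q).
\end{equation}
The OPEC is linear in $G$. We never use positivity of $G$, so every estimate
below also applies to the difference of two targets or two models.

\subsection{Impact factors at fixed angle}

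At fixed $\tau$, the azimuthal average of $k^2\mathcal H_\lambda$ depends only
on $\xi$ and $q/k$, and $x/x_*$ depends only on $\xi$.
Equation~\eqref{eq:OPEC} is therefore a convolution in both $\ln x$ and
$\ln q^2$, and it acts on powers by multiplication:
\begin{equation}
 G=x^{-\omega}(q^2)^{-\gamma}\quad\Longrightarrow\quad
 E_\lambda=m_\lambda(\gamma,\omega;\tau)\,x_*^{-\omega}(k^2)^{-\gamma},
 \qquad 0<\re\gamma<1 .
\end{equation}
To compute the impact factors $m_\lambda$, we set $u=\epsilon^2/d$ and define
\begin{equation}
\label{eq:def}
 \int\frac{\dd^2\qt}{\pi}\frac{(q^2)^{-\gamma}}{D}=d^{-\gamma}\Phi_\gamma(u),
 \qquad
 \int\frac{\dd^2\qt}{\pi}(q^2)^{-1-\gamma}B=d^{-1-\gamma}\Psi_\gamma(u).
\end{equation}
We drop the index when it equals $\gamma$.

The azimuthal average of $1/D$ is $[(d+q^2)^2-4p^2q^2]^{-1/2}$. Substituting
$q^2=d\,e^t$ gives an integral representation of $\Phi$, and expanding in
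$p^2/d=1-u$ identifies it as a Legendre function:
\begin{equation}
\label{eq:Phi}
 \Phi(u)=\int_{-\infty}^{\infty}
 \frac{\dd t\;e^{(1/2-\gamma)t}}{2\sqrt{\sinh^2(t/2)+u}}
 =\sum_{j\ge0}\frac{\Gamma(j+\gamma)\Gamma(j+1-\gamma)}{j!^2}(1-u)^j
 =\frac{\pi}{\sin\pi\gamma}P_{\gamma-1}(2u-1).
\end{equation}
It satisfies $[u(1-u)\Phi']'=\gamma(1-\gamma)\Phi$, and $u\Phi'\to-1$ as
$u\to0$.

For $\Psi$, we write $B=-\epsilon^2(2/d+\partial_{\epsilon^2})(1/D-1/d)$, with
the derivative taken at fixed $p$. Subtracting $1/d$ from $1/D$ is precisely
what continues the first integral in Eq.~\eqref{eq:def} from $\gamma$ to
$\gamma+1$. Hence $\Psi=u[\gamma-1-(1-u)\partial_u]\Phi_{\gamma+1}$. The
Legendre recurrences read
\begin{equation}
 \Phi_{\gamma+1}=(1-2u)\Phi+\frac{2}{\gamma}u(1-u)\Phi',\qquad
 \Phi_{\gamma+1}'=-2\gamma\Phi+(1-2u)\Phi',
\end{equation}
and they give
\begin{equation}
\label{eq:Psi}
 \Psi=u\big[3\gamma-1+(2-4\gamma)u\big]\Phi
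 -\Big[1+\Big(\frac2\gamma-4\Big)u\Big]u(1-u)\Phi' .
\end{equation}

We now use $u$ as the integration variable. With $\Delta=1-u+\kappa u$, one has
\begin{equation}
 \xi=\frac{1-u}{\Delta},\qquad \xb=\frac{\kappa u}{\Delta},\qquad
 \frac{d}{k^2}=\frac{1-u}{\Delta^2},\qquad
 |\dd\xi|=\frac{\kappa\,\dd u}{\Delta^2}.
\end{equation}
The impact factors are then
\begin{equation}
\label{eq:m}
 m_T=\int_0^1\dd u\;w_T\,(\Phi-\Psi),\qquad
 m_L=\int_0^1\dd u\;w_L\,\Psi,
\end{equation}
with weights
\begin{equation}
\label{eq:w}
 \{w_T,\,w_L\}=\{\xi^2+\xb^2,\;4\xi\xb\}\;
 \kappa\,(1-u)^{2-\gamma}\Delta^{2\gamma-3}e^{\omega b},\qquad
 b=-\ln(1-\tau\xb).
\end{equation}
We write $m=m_T+\chi m_L$. The choice $x=x_B$ corresponds to setting $\omega=0$
in Eq.~\eqref{eq:w}.

We will also need the moments of $\Phi$ and $\Psi$ for $\re n>-1$. Integrating
the series in Eq.~\eqref{eq:Phi} and using Gauss's sum for
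${}_2F_1(\gamma,1-\gamma;n+2;1)$ gives
\begin{equation}
\label{eq:mu}
 \mu_n\equiv\int_0^1\dd u\,u^n\Phi
 =\frac{\Gamma(\gamma)\Gamma(1-\gamma)\Gamma(n+1)^2}
 {\Gamma(n+1+\gamma)\Gamma(n+2-\gamma)} .
\end{equation}
Integrating the last term of Eq.~\eqref{eq:Psi} by parts gives
\begin{align}
\label{eq:psi}
 \psi_n\equiv\int_0^1\dd u\,u^n\Psi
 &=(n+1)\mu_n+\Big[3\gamma-1+(n+2)\Big(\frac2\gamma-5\Big)\Big]\mu_{n+1}
 +(2-4\gamma)\Big(1-\frac{n+3}{\gamma}\Big)\mu_{n+2}\nonumber\\
 &=(n+1)\mu_n+\frac{(\gamma-n-2)(3\gamma+n+1)}{\gamma+n+2}\,\mu_{n+1}.
\end{align}

\subsection{Bounds on the impact factors}
\label{sec:bounds}

Inversion means dividing by $m$, so we must find out how small $m$ can be. From
now on,
\begin{equation}
 \gamma=\tfrac12+i\nu,\qquad \omega=\omega_0+i\sigma,\qquad 0\le\omega_0<1,
\end{equation}
and $\tau$ lies in a closed interval $I\subset(0,1)$ of nonzero length. We
abbreviate
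\begin{equation}
 \bn=1+|\nu|,\qquad Z=\bn+|\sigma|,\qquad \zeta=\bn\sqrt u,\qquad
 \|m\|_I^2=\int_I\dd\tau\,|m|^2 .
\end{equation}
Positive constants $c$ and $C$ may depend on $I$ and $\omega_0$, but never on
$\nu$, $\sigma$ or the target.

Differentiate the integral in Eq.~\eqref{eq:Phi} $j\ge1$ times in $u$, and move
the contour to $t=s-i\,\mathrm{sgn}(\nu)\sqrt u$. This is allowed because, for
$0\le\beta\le\sqrt u\le1$,
\begin{equation}
 \re\Big[\sinh^2\frac{s\pm i\beta}{2}+u\Big]
 =\cos\beta\,\sinh^2\frac s2-\sin^2\frac\beta2+u
 \ \ge\ \frac12\Big(\frac{s^2}{4}+u\Big).
\end{equation}
On the new contour $|e^{-i\nu t}|=e^{-|\nu|\sqrt u}$. This proves the first of
the bounds
\begin{equation}
\label{eq:bounds}
 |u^j\Phi^{(j)}|\le C_je^{-\zeta}\quad(j\ge1),\qquad
 |\Phi|\le C\Big(1+\ln_+\frac1\zeta\Big)e^{-\zeta},\qquad
 |u^j\Psi^{(j)}|\le C_j(1+\zeta)e^{-\zeta}\quad(j\ge0),
\end{equation}
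where $\ln_+=\max(\ln,0)$. The second follows by integrating $\Phi'$ from
$u=1$, where $\Phi=\pi/\cosh\pi\nu$. The third follows from
Eq.~\eqref{eq:Psi} and $\bn u\le\zeta$. In particular,
\begin{equation}
\label{eq:absmom}
 \int_0^1\dd u\,u^n\big(|\Phi|+|\Psi|\big)\le C_n\bn^{-2n-2},\qquad n\ge0.
\end{equation}
Large $\nu$ thus selects $u\lesssim\nu^{-2}$, which is the endpoint $\xi\to1$.

We therefore expand the weights at $u=0$:
\begin{equation}
\label{eq:taylor}
 w_T=\kappa+\kappa\big[(2\kappa-1)\gamma+\tau\kappa\omega+O(1)\big]u+O(Z^2u^2),
 \qquad w_L=4\kappa^2u+O(Zu^2).
\end{equation}
These hold by Taylor's theorem for $u\le1/2$, and for $u>1/2$ because the
weights are bounded. Equations~\eqref{eq:mu} and~\eqref{eq:psi} give
\begin{equation}
 \mu_0-\psi_0=\frac{3\gamma+1}{\gamma(1-\gamma)(1+\gamma)(2+\gamma)}
 =-\frac{3}{\gamma^3}+O(\nu^{-4}),\qquad
 \mu_1=\frac1{\gamma^4}+O(|\nu|^{-5}),\qquad
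 \psi_1=\frac2{\gamma^4}+O(|\nu|^{-5}).
\end{equation}
The remainders in Eq.~\eqref{eq:taylor} are controlled by
Eq.~\eqref{eq:absmom} with $n=2$. Using $\tau\kappa=\tau^2(1+\kappa)$, we find
for $|\nu|\ge1$
\begin{equation}
\label{eq:asym}
 m_T=-\kappa(1+\kappa)\,\frac{2\gamma+\tau^2\omega}{\gamma^4}
 +O\Big(\frac{Z^2}{\nu^6}\Big),\qquad
 m_L=\frac{8\kappa^2}{\gamma^4}+O\Big(\frac{Z}{\nu^6}\Big).
\end{equation}

To obtain a lower bound on the whole $(\nu,\sigma)$ plane, we divide it into
four regions.

\emph{(a) $|\sigma|\le\delta_0\nu^2$, with $|\nu|$ large.}
The functions $1$ and $\tau^2$ are linearly independent on $I$. The leading
term of $m_T$ therefore has norm at least $cZ/\nu^4$. The remainder and
$\chi m_L$ are smaller by a factor $O(Z/\nu^2)$. For $\delta_0$ small enough
and $|\nu|$ large enough, $\|m\|_I\ge c|\nu|^{-3}$.

\emph{(b) $|\sigma|\ge M\bn^2$.}
Since $\dd b/\dd u>0$ on $[0,1]$, we can write
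$m=\int_0^{b_1}\dd b\,h(b)e^{i\sigma b}$. Here $b_1=-\ln(1-\tau)$, and $h$ does
not depend on $\sigma$. Each derivative of $w_\lambda e^{-i\sigma b}$ costs at
most one power of $\bn$, so Eq.~\eqref{eq:bounds} gives
\begin{equation}
 |h'|\le C\,b^{-1},\qquad |h''|\le C\,b^{-2}(b_1-b)^{-1/2},\qquad
 h(b_1)=h'(b_1)=0 .
\end{equation}
The behavior at $b_1$ comes from the factor $(1-u)^{2-\gamma}$. We split the
integral at $b_0=1/|\sigma|$ and integrate by parts:
\begin{equation}
 i\sigma m=-h(b_0)-\int_0^{b_0}\dd b\,h'\,(e^{i\sigma b}-1)
 -\int_{b_0}^{b_1}\dd b\,h'\,e^{i\sigma b}.
\end{equation}
The first integral is bounded by $C$. So is the second, after one more
integration by parts.

It remains to estimate $h(b_0)$. For $\zeta\le1/2$, the Legendre equation and
Eq.~\eqref{eq:bounds} give $u(1-u)\Phi'=-1+O(\zeta^2|\ln\zeta|)$. Integrating
from $\zeta=1/2$ gives $\Phi=-\ln\zeta^2+O(1)$. At $b=b_0$ we have
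$\zeta^2\le C/M$, and $\Psi$ is bounded, so $|h(b_0)|\ge c\ln M-C$. We fix $M$
so large that $|m|\ge1/|\sigma|$ throughout this region.

\emph{(c) $\delta_0\nu^2\le|\sigma|\le M\bn^2$, with $|\nu|$ large.}
Put $u=v/\nu^2$ and let $|\nu|\to\infty$ at fixed $v$. Substituting
$t=2\sqrt u\,s$ in the derivative of Eq.~\eqref{eq:Phi} gives
\begin{equation}
 -u\Phi'\ \to\ \frac12\int_{-\infty}^\infty
 \frac{\dd s\;e^{2i\sqrt v\,s}}{(1+s^2)^{3/2}}=2\sqrt v\,K_1(2\sqrt v).
\end{equation}
By Eq.~\eqref{eq:Psi}, $\Psi$ has the same limit, and integration in $u$ gives
$\Phi\to2K_0(2\sqrt v)$. Hence
\begin{equation}
 \Phi-\Psi\ \to\ \int_0^\infty\dd t\,\Big(\frac1t-1\Big)e^{-t-v/t}.
\end{equation}
In the same limit $w_L\to0$ and $w_T-\kappa e^{i\alpha v}\to0$, where
$\alpha=\tau\kappa\sigma/\nu^2$ stays in a compact set that excludes zero.
Equation~\eqref{eq:bounds} allows dominated convergence, so
$\nu^2m-\kappa\,\mathcal J(\alpha)\to0$ uniformly, with
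\begin{equation}
 \mathcal J(\alpha)=\int_0^\infty\dd t\,\frac{(1-t)e^{-t}}{1-i\alpha t},\qquad
 \re\mathcal J(\alpha)=\int_0^\infty\dd t\,
 \frac{2\alpha^2t^2e^{-t}}{(1+\alpha^2t^2)^2}>0 .
\end{equation}
The second form uses $(1-t)e^{-t}=(te^{-t})'$. It follows that $|m|\ge c/\nu^2$
for $|\nu|$ large enough.

\emph{(d) The rest of the plane.}
This region is bounded and $\|m\|_I$ is continuous, so it suffices to show that
$\|m\|_I$ has no zeros. By Eqs.~\eqref{eq:m} and~\eqref{eq:w}, $m$ is real
analytic in $\tau\in(0,1)$. If it vanished on $I$, it would vanish at all
angles.

Consider then $\kappa\to\infty$ at fixed $\gamma$ and $\omega$, with $\xi$ as
the integration variable. Both $d/k^2\to\xi^2$ and $1-\tau\xb\to\xi$ are
approached from above. Moreover $\Phi=-\ln u+O(1)$ and $\Psi=O(1)$, where
$u=\xb/(\xb+\kappa\xi)\ge\xb/\kappa$. The integrand of $m/\ln\kappa$ is thus
dominated by $C\xi^{-\omega_0}(1+|\ln\xb|)$, and
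\begin{equation}
 \lim_{\kappa\to\infty}\frac{m}{\ln\kappa}
 =\int_0^1\dd\xi\,\xi^{z-1}(\xi^2+\xb^2)=\frac{z^2+z+2}{z(z+1)(z+2)},
 \qquad z=2-2\gamma-\omega .
\end{equation}
The zeros of this function have $\re z=-1/2$, whereas $\re z=1-\omega_0>0$. So
$m$ does not vanish at all angles.

The four regions together establish
\begin{equation}
\label{eq:lower}
 \|m\|_I\ \ge\ \frac{c}{\bn^3+|\sigma|}\qquad\text{for all real }\nu,\sigma .
\end{equation}

\section{Analytical results}
\label{sec:results}

\subsection{Inversion and stability}

We measure the target and the data with the norms
\begin{gather}
 \|G\|^2=\int\dd\ln x\,\dd\ln q^2\;x^{2\omega_0}q^2|G|^2,\qquad
 \|\N\|^2=\int\dd\ln x\,\dd\ln r^2\;x^{2\omega_0}\frac{4}{r^2}|\N|^2,\nonumber\\
 \|E\|^2=\int_I\dd\tau\int\dd\ln x_*\,\dd\ln k^2\;x_*^{2\omega_0}k^2|E|^2 .
\end{gather}
The only assumption in this subsection is $\|G\|<\infty$, with $G=0$ for $x>1$.
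As an example, take a geometrically scaling distribution with $G\sim q^2$ at
small $q$ and $G\sim1/q^2$ at large $q$. Its norm is finite if
$Q_s^2\propto x^{-\lambda_s}$ with $\lambda_s<2\omega_0$.

Let $\hat G$, $\hat\N$ and $\hat E$ be the Mellin transforms, taken with the
same logarithmic measures and with the factors $x^\omega(q^2)^\gamma$,
$x^\omega(4/r^2)^\gamma$ and $x_*^\omega(k^2)^\gamma$, respectively. The kernel
in Eq.~\eqref{eq:OPEC} is nonnegative and $m(\frac12,\omega_0;\tau)$ is finite.
The convolution theorem therefore applies and gives $\hat E=m\hat G$. In the
same way, Eq.~\eqref{eq:GN} gives
\begin{equation}
\label{eq:Nhat}
 \hat\N=\frac{\Gamma(1-\gamma)}{\gamma^2\,\Gamma(\gamma)}\,\hat G,\qquad
 |\hat\N|=\frac{|\hat G|}{|\gamma|^2}.
\end{equation}
By Eq.~\eqref{eq:lower}, we can solve for $\hat G$ at every $(\nu,\sigma)$. The
dipole amplitude is
\begin{equation}
\label{eq:inverse}
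 \boxed{\;\N(x,r)=\int\frac{\dd\nu\,\dd\sigma}{(2\pi)^2}\,
 x^{-\omega}\Big(\frac{r^2}{4}\Big)^{\gamma}
 \frac{\Gamma(1-\gamma)}{\gamma^2\,\Gamma(\gamma)}\;
 \frac{\int_I\dd\tau\;m^*(\gamma,\omega;\tau)\,\hat E(\gamma,\omega;\tau)}
 {\int_I\dd\tau\;|m(\gamma,\omega;\tau)|^2}\;}
\end{equation}
with $m$ given by Eq.~\eqref{eq:m}, and with convergence in the mean square.

Equations~\eqref{eq:lower} and~\eqref{eq:Nhat} also give
$|\hat\N|\le CZ\|\hat E\|_I$. At fixed $\tau$, multiplication by $\gamma$ or
$\omega$ corresponds to differentiation in $\ln Q^2$ or $\ln x_B$. Plancherel's
theorem then yields the stability estimate
\begin{equation}
\label{eq:stab}
 \boxed{\;\|\N\|\ \le\ C\,\|E\|_1,\qquad
 \|E\|_1\equiv\|E\|+\Big\|\frac{\partial E}{\partial\ln Q^2}\Big\|
 +\Big\|\frac{\partial E}{\partial\ln x_B}\Big\|\;}
\end{equation}
It holds for every angular interval $I$ and every $\chi\in[0,1]$, with the full
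$x$ dependence of Eq.~\eqref{eq:x}. The same bound holds for $\|G\|$ if the
first derivative in $\ln Q^2$ is replaced by the third.

These orders in $\ln Q^2$ cannot be lowered. Indeed, Eq.~\eqref{eq:asym} gives
$|m|\le C\bn^{-3}$ at bounded $\sigma$, so a wave packet at large $\nu$ would
violate any estimate of lower order.

Three consequences follow.
\begin{itemize}
\item For uniqueness alone, one angle is enough. At fixed $\tau$, $m$ is
analytic in $(\nu,\sigma)$ and, by Eq.~\eqref{eq:asym}, not identically zero.
Thus $\hat G=\hat E/m$ almost everywhere.
\item For the choice $x=x_B$, only $\omega=0$ enters $m$, and
$c\bn^{-3}\le\|m\|_I\le C\bn^{-3}$. The norms $\|\N\|$ and
$\|E\|+\|\partial E/\partial\ln Q^2\|$ are then equivalent at each $x_B$
separately.
\item Let $R_A=E_A/(AE_p)$ be the nuclear modification factor of
Ref.~\cite{KKLP}. Applying Eq.~\eqref{eq:stab} to $G_A-AG_p$ gives
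\begin{equation}
 \|\N_A-A\,\N_p\|\le CA\,\|(R_A-1)E_p\|_1 .
\end{equation}
Every nuclear modification of the dipole amplitude must therefore appear in
$R_A$, whatever its dynamical origin.
\end{itemize}

\subsection{Comparison with inclusive DIS}

With the standard choice $x=x_B$, the inclusive structure functions are
$F_\lambda/Q^2\propto S_\perp\int\dd\xi\,\dd p^2\,\dd^2\qt\,
\mathcal H_\lambda\mathcal F_x$. At fixed $\xi$ we have $d=\epsilon^2/u$ and
$|\dd p^2|=\epsilon^2\dd u/u^2$. The $p$ integral thus gives the moments
\eqref{eq:mu} and~\eqref{eq:psi} at $n=\gamma-1$. Up to a common constant, the
inclusive impact factors are
\begin{equation}
\label{eq:incl}
 \{m_T^{\rm inc},\,m_L^{\rm inc}\}
 =\frac{\Gamma(\gamma)^3\Gamma(1-\gamma)}{(1+2\gamma)\Gamma(2\gamma)}
 \int_0^1\frac{\dd\xi}{(\xi\xb)^{\gamma}}\,
 \big\{(1+\gamma)(\xi^2+\xb^2),\;4\gamma\,\xi\xb\big\}.
\end{equation}
These functions are known~\cite{Impact}. We recover their familiar ratio
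$m_L^{\rm inc}/m_T^{\rm inc}=2\gamma(1-\gamma)/[(1+\gamma)(2-\gamma)]$, which
checks Eqs.~\eqref{eq:Psi} and~\eqref{eq:psi}.

Stirling's formula gives $|m_\lambda^{\rm inc}|\le Ce^{-\pi|\nu|}$. Consider a
wave packet in $\N$ with unit norm, supported in $|\sigma|\le1$ and
$\nu_0\le|\nu|\le\nu_0+1$. It changes the $j$th logarithmic derivatives of
$F_\lambda/Q^2$ by at most $C_j\nu_0^{j+2}e^{-\pi\nu_0}$ in the corresponding
norm. No analogue of Eq.~\eqref{eq:stab} can therefore hold for $F_2$ and
$F_L$, with any finite number of derivatives.

The contrast can also be stated without differentiating the data. Suppose that
the difference $\delta\N$ of two amplitudes obeys the smoothness condition
$\|Z^s\delta\hat\N\|_{L^2}\le1$ for some $s>0$, in fixed units. Suppose also
that the corresponding data differ in norm by at most $\varrho\ll1$. For the
OPEC we have $\|Z^{-1}\delta\hat\N\|_{L^2}\le C\varrho$, and we apply H\"older's
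inequality. For inclusive DIS, we take a wave packet as above with
$\nu_0\propto\ln(1/\varrho)$ and norm $c\,\nu_0^{-s}$. The worst-case errors
satisfy
\begin{equation}
 \sup\|\delta\N\|\le C\varrho^{\,s/(s+1)}\quad\text{(OPEC)},\qquad
 \sup\|\delta\N\|\ge\frac{c}{[\ln(1/\varrho)]^{s}}\quad(F_2\text{ and }F_L).
\end{equation}
The reconstruction error falls as a power of the experimental error for the
OPEC, and at best logarithmically for the structure functions.

\subsection{Reconstruction at a single virtuality}

Equation~\eqref{eq:inverse} uses the $Q^2$ dependence of the data. We now show
that the angular dependence can replace it. In this subsection we assume that
$\Sm(x,r)=S_\perp S_x(r)$ is smooth in $x$, and that
$|\partial_x^j\Sm|\le C_je^{-ar}$ for some $a>0$ and all $j\ge0$, locally
uniformly in $x$. We keep Eq.~\eqref{eq:x} and study the back-to-back limit
$\kappa\to0$ at fixed $x_B$ and $Q$.

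Introduce $\eta=\xb/\xi$, so that $\xi=1/(1+\eta)$, $p^2=\kappa\xi^2Q^2$ and
$\epsilon^2=\eta\xi^2Q^2$. Expanding the squares in Eq.~\eqref{eq:H} gives
\begin{subequations}
\label{eq:eta}
\begin{align}
 E_T&=\kappa\int_0^\infty\dd\eta\;\xi^5(1+\eta^2)
 \Big[\frac{\kappa\,\Sm(x,0)}{(\kappa+\eta)^2}-\frac{2V}{\kappa+\eta}
 +\xi^2Q^2\big(U+\epsilon^2\partial_{\epsilon^2}U\big)\Big],\\
 E_L&=4\kappa\int_0^\infty\dd\eta\;\xi^5\eta\,
 \Big[\frac{\eta\,\Sm(x,0)}{(\kappa+\eta)^2}-\frac{2\epsilon^2U}{\kappa+\eta}
 -\xi^2Q^2\epsilon^2\partial_{\epsilon^2}U\Big],
\end{align}
\end{subequations}
where
\begin{subequations}
\begin{align}
 U&=S_\perp\int\dd^2\qt\,\frac{\mathcal F_x}{D}
 =\int_0^\infty\dd r\,r\,\Sm\,J_0(pr)K_0(\epsilon r),\\
 V&=S_\perp\int\dd^2\qt\,\mathcal F_x\,\frac{\pt\cdot(\pt-\qt)}{D}
 =\int_0^\infty\dd r\,r\,\Sm\;p\epsilon\,J_1(pr)K_1(\epsilon r).
\end{align}
\end{subequations}

Fix a small $\eta_0>0$. The region $\eta>\eta_0$ contributes a function that is
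smooth in $\kappa$ down to $\kappa=0$. There, derivatives in $\kappa$ produce
only powers of $r$, derivatives of $\Sm$ in $x$, and bounded powers of
$(\kappa+\eta)^{-1}$.

Near $\eta=\kappa=0$ we have $|p|+|\epsilon|<a$, and the series for $K_0$ and
$K_1$ give
\begin{equation}
\label{eq:logs}
 U=-\frac{\ln\eta}{2}\int\dd r\,r\,\Sm\,J_0(pr)I_0(\epsilon r)+\dots,\qquad
 V=\frac{\ln\eta}{2}\int\dd r\,r\,\Sm\;p\epsilon\,J_1(pr)I_1(\epsilon r)+\dots
\end{equation}
The displayed integrals and the omitted terms are smooth in $(\eta,\kappa)$,
including at small negative $\eta$.

Terms of Eq.~\eqref{eq:eta} without a pole at $\eta=-\kappa$ integrate to
smooth functions of $\kappa$. Terms with a pole but no $\ln\eta$ give at most a
single $\ln\kappa$, since the prefactor cancels the $1/\kappa$ from a double
pole. The remaining terms have the form
$f(\eta,\kappa)\ln\eta/(\eta+\kappa)$ with $f$ smooth. Replacing
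$f(\eta,\kappa)$ by $f(-\kappa,\kappa)$ changes their integral by a smooth
function, and
\begin{equation}
 \int_0^{\eta_0}\dd\eta\,\frac{\ln\eta}{\eta+\kappa}
 =\ln\eta_0\,\ln\Big(1+\frac{\eta_0}{\kappa}\Big)
 +\mathrm{Li}_2\Big(-\frac{\eta_0}{\kappa}\Big)
 =-\frac12\ln^2\kappa+\text{smooth}.
\end{equation}
At $\eta=-\kappa$ we have $\epsilon^2=-p^2$, so that
$I_0(\epsilon r)=J_0(pr)$ and $\epsilon I_1(\epsilon r)=-pJ_1(pr)$. Therefore
$E_\lambda=C_\lambda^{(2)}\ln^2\kappa+C_\lambda^{(1)}\ln\kappa+C_\lambda^{(0)}$,
where all three coefficients are smooth at $\kappa=0$ and
\begin{subequations}
\label{eq:C2}
\begin{align}
 C_T^{(2)}&=-\frac{Q^2\kappa^2(1+\kappa^2)}{2(1-\kappa)^7}
 \int_0^\infty\dd r\,r\;\Sm\Big(\frac{x_B}{1-\kappa},r\Big)\,
 J_1^2\Big(\frac{\sqrt\kappa\,Qr}{1-\kappa}\Big),\\
 C_L^{(2)}&=-\frac{2Q^2\kappa^3}{(1-\kappa)^7}
 \int_0^\infty\dd r\,r\;\Sm\Big(\frac{x_B}{1-\kappa},r\Big)\,
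 J_0^2\Big(\frac{\sqrt\kappa\,Qr}{1-\kappa}\Big).
\end{align}
\end{subequations}
These power-suppressed logarithms occur at leading order in the coupling. They
are distinct from Sudakov logarithms.

Now let $\Sm$ be the difference of two $S$-matrices that give the same
$E_\lambda$ at one $Q$, for all $x_B$ in an open interval $X$ and all small
$\kappa$. An asymptotic expansion in $\kappa^n\ln^j\kappa$ is unique, so the
Taylor series of the integral in Eq.~\eqref{eq:C2} vanishes. We conclude by an
induction on moments, a device also used in Ref.~\cite{HIK}. Let
$M_n(x)=\int\dd r\,r^{2n+1}\Sm(x,r)$, and recall that
\begin{equation}
 J_0^2(z)=\sum_{n\ge0}\frac{(-1)^n(2n)!}{n!^4}\Big(\frac z2\Big)^{2n},\qquad
 J_1^2(z)=-\sum_{n\ge1}\frac{n}{n+1}\,\frac{(-1)^n(2n)!}{n!^4}
 \Big(\frac z2\Big)^{2n}.
\end{equation}
Only $n\ge1$ occurs for $\lambda=T$, and $n\ge0$ for $\lambda=L$. The
coefficient of $\kappa^n$ in the integral is a nonzero multiple of $M_n(x_B)$,
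plus a combination of the lower moments that occur and their $x$ derivatives.
By induction, $M_n=0$ on $X$ for all $n\ge1$. The Hankel transform of $r^2\Sm$
is analytic in a strip around the real axis, and its Taylor series vanishes.
Hence $\Sm=0$ for $x\in X$.

We have shown that \emph{either $E_T$ or $E_L$, at a single $Q$, for $x_B\in X$
and $0<\tau<\tau_0$, determines $S_\perp S_x(r)$ for all $x\in X$ and all $r$}.
Both $X$ and $\tau_0$ may be arbitrarily small. At a single $Q$, inclusive DIS
supplies only two numbers for each $x_B$.

\subsection{A single bin and a finite angular window}

The preceding argument proves uniqueness but not stability. We now derive a
stability estimate that needs only a bounded range of data. We adopt $x=x_B$
and fix $x_B$, $Q$ and $\chi$, so that $E$ can be the directly measured reduced
OPEC. The angle is parametrized by $\ell=\ln k^2$ and covers a window
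$k_1<k<k_2$. Let $\delta G$ be a square-integrable change of the gluon
distribution, supported in $[q_1,q_2]$ with $0<k_1<q_1<q_2<k_2<\infty$.
Constants may now depend on $Q$ and on these endpoints.

The change in the OPEC is
\begin{equation}
 \delta E(\ell)=\int\frac{\dd\nu}{2\pi}\,e^{-\gamma\ell}\,
 m\big(\gamma,0;\tau(\ell)\big)\,\delta\hat G(\gamma),
\end{equation}
where the transform is taken in $q^2$ only. Acting on the weights
\eqref{eq:w}, each $\partial_\ell=\kappa\partial_\kappa$ brings in $\gamma$
only through the product $\gamma u$. The argument that led to
Eq.~\eqref{eq:asym} therefore gives $\partial_\ell^jm=O(\bn^{-3})$ for $j\le3$.
It follows that $(\partial_\ell-\gamma)^3m=2\kappa(1+\kappa)+O(\bn^{-1})$, or
\begin{equation}
\label{eq:local}
 \frac{\partial^3\,\delta E}{\partial\ell^3}
 =\frac{2\tau}{(1-\tau)^2}\,\delta G(k)+(\mathcal R\,\delta G)(k).
\end{equation}
The operator $\mathcal R$ is Hilbert--Schmidt, and hence compact, because
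$\bn^{-1}$ is square integrable and the window is bounded. Up to this smoothing
term, the third angular derivative of the OPEC measures the gluon distribution
at $q=Q\cot(\theta/2)$.

Next we show that $\delta E=0$ in the window implies $\delta G=0$. The argument
is a one-dimensional version of those used in support theorems for analytic
Radon transforms~\cite{BQ}. Write
$\delta E(\ell)=\int\dd\ell'\,K(\ell,\ell')\,\delta G(\ell')$, with
$\ell'=\ln q^2$. After the azimuthal average, the $\xi$ integrand of $K$ is a
sum of analytic functions multiplied by $1$, $P^{-1/2}$ and
$\epsilon^2P^{-3/2}$, where
\begin{equation}
 P=(q-\xi k)^2+\xi\xb Q^2 .
\end{equation}
This vanishes only at $\xi=1$, $q=k$, so $K$ is analytic off the diagonal.

At that point $\partial P/\partial\xb=Q^2\neq0$. Nearby, $P$ can therefore
serve as the integration variable, with lower limit $(q-k)^2$, and $\epsilon^2$
equals $P-(q-k)^2$ times an analytic function. Integrating term by term gives
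$K=A_1+|q-k|A_2$, with $A_1$ and $A_2$ analytic. Thus the branches $K_<$ (for
$q<k$) and $K_>$ (for $q>k$) each continue analytically across the diagonal.

Let $W=K_<-K_>$. A nonzero value of $W$ or $\partial_\ell W$ on the diagonal
would put derivatives of $\delta G$ into Eq.~\eqref{eq:local}. Comparison with
that equation shows that
\begin{equation}
 W=\partial_\ell W=0,\qquad \partial_\ell^2W=\frac{2\tau}{(1-\tau)^2}
 \qquad\text{at }\ell'=\ell .
\end{equation}
Suppose that $\delta G\ne0$, and let $\ell_0$ be the lowest point of its
support. For $\ell$ near $\ell_0$,
\begin{equation}
 0=\delta E(\ell)=\int\dd\ell'\,K_>(\ell,\ell')\,\delta G(\ell')
 +\int_{\ell'<\ell}\dd\ell'\,W(\ell,\ell')\,\delta G(\ell').
\end{equation}
The second term vanishes for $\ell<\ell_0$, and hence so does the first. Being
analytic, the first term vanishes on both sides of $\ell_0$. Three derivatives
of the second term then give a homogeneous Volterra equation of the second kind
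with a bounded kernel. Its only solution is $\delta G=0$ near $\ell_0$, which
contradicts the choice of $\ell_0$.

Finally, suppose there were a sequence $\delta G_n$ of unit norm for which
$\delta E_n$ and its first three derivatives tend to zero in the mean square.
Since $\mathcal R$ is compact, Eq.~\eqref{eq:local} would give a convergent
subsequence. Its limit would have unit norm and $\delta E=0$, which we have
just excluded. Therefore
\begin{equation}
\label{eq:window}
 \int_{q_1}^{q_2}\frac{\dd q}{q}\,|\delta G|^2\ \le\
 C\sum_{j=0}^3\int_{k_1}^{k_2}\frac{\dd k}{k}\,
 \Big|\frac{\partial^j\,\delta E}{\partial(\ln k^2)^j}\Big|^2 .
\end{equation}
If the gluon distribution is given outside a momentum range, for instance a
range around $Q_s$, one kinematic bin determines it stably inside that range.

\section{Conclusion}
\label{sec:conclusion}

Reference~\cite{KKLP} showed that the dipole amplitude determines the small-$x$
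OPEC. We have shown that the OPEC in turn determines the dipole amplitude,
through an explicit formula and with the loss of only one derivative. The
reason is that the fixed-angle impact factor falls as $|\nu|^{-3}$, while its
inclusive counterpart falls as $e^{-\pi|\nu|}$. We also proved uniqueness at a
single virtuality and stability in a finite angular window. Since no evolution
equation was used, the reconstructed amplitude can be compared with both linear
and nonlinear evolution within the dipole picture.

These are exact statements about the leading-order massless formula, and their
scope has limits. Equations~\eqref{eq:inverse} and~\eqref{eq:stab} use that
formula at all $x_B$ and $Q^2$. Equation~\eqref{eq:window} needs only a finite
range, but it assumes $x=x_B$ and a localized change of $G$. We have not
evaluated the constants, so we make no forecast for the precision of an EIC
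measurement. Modes with large $\nu$ come from $\epsilon\sim k/|\nu|$, and we
expect quark masses, hadronization and radiative recoil to limit the resolution
attainable in practice. The next-to-leading-order result of Ref.~\cite{Pan}
provides a starting point for quantifying the last of these effects.

\end{document}
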